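\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ML}{\widetilde{\Lambda}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\SO}{SO}
\newcommand{\MonH}{\operatorname{Mon}^2_{\mathrm{Hdg}}}
\newcommand{\WE}{W_{\mathrm{Exc}}}

\title[Existence of symplectic birational involutions]{On the existence of symplectic birational involutions on projective hyperk\"ahler manifolds of K3$^{[n]}$-type}
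\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which projective hyperk\"ahler manifolds of K3$^{[n]}$-type and Picard rank at least $4$ admit a symplectic birational involution acting non-trivially on the discriminant group, whenever $n-1$ is a product of two coprime integers larger than $2$. We also show that the Hilbert scheme $S^{[n]}$ of a fixed K3 surface has such an involution for almost all $n$, if $S$ has Picard rank at least $2$ or degree $2d$ with $d$ odd and squarefree. Finally, we decide when the involution of $S^{[n]}$ is Markman's duality, which answers a question of Dutta, Mattei and Prieto-Monta\~nez in the negative.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a projective hyperk\"ahler manifold (\textsl{HK manifold}) of K3$^{[n]}$-type. Dutta, Mattei and Prieto-Monta\~nez proved that $X$ must be a moduli space of twisted sheaves on a K3 surface as soon as it has a non-trivial symplectic birational self-map of finite order \cite[Thm.\ 1.1]{DMP}. This necessary condition is automatic when the Picard rank $\rho(X)$ is at least $4$, by \cite[Thm.\ 2.3, Rmk.\ 2.7]{DMP}. The present paper looks for conditions that are also sufficient.

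We consider the symplectic birational involutions that act non-trivially on the discriminant group $A_X$. They have no analogue on K3 surfaces, and by \cite[Thm.\ 26]{Mon16} they are not biregular on any HK model of $X$. Our first result says which manifolds carry one. Here $N$ is the algebraic part of the Mukai lattice of $X$ and $v\in N$ is the Mukai vector, see \S\ref{prelim}.

\begin{theorem}\label{ThmA}
Let $X$ be a projective HK manifold of K3$^{[n]}$-type with $\rho(X)\geq4$. Assume that $n-1$ is a product of two coprime integers $\geq3$. Then $X$ has a symplectic birational involution acting non-trivially on $A_X$ if and only if one of the following holds.
\begin{enumerate}
\item $X$ is birational to a moduli space of (twisted) sheaves of rank $1$ or $2$ on a K3 surface.
\item For some $k\geq1$, the vector $v$ lies in a primitive sublattice $\langle2\rangle\oplus\langle-2\rangle^{\oplus k}\subset N$, and all its coordinates in this sublattice are odd.
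\end{enumerate}
In case (1), the involution can be chosen to act on $H^2(X,\Z)$ as a reflection.
\end{theorem}

Ranks $1$ and $2$ are the ranks in which the reflection in the vertical wall fails to be birational \cite[Thm.\ 1.3]{DMP}. By Theorem \ref{ThmA}, this failure forces the reflection in some other wall to be birational. Case (2) cannot be omitted (\S\ref{exchar}).

Next we fix the K3 surface and let $n$ vary. We say that a property holds for \textsl{almost all} $n$ if the number of exceptions $n\leq B$ is $O(B/\sqrt{\log B})$. A moduli space of untwisted sheaves is \textsl{fine} if $(v,t)=1$ for some $t\in N$. Hilbert schemes are fine.

\begin{theorem}\label{ThmB}
Let $S$ be a projective K3 surface.
\begin{enumerate}
\item Let $\rho(S)\geq3$ and let $M$ be a fine moduli space on $S$ of dimension $2n\geq4$. For every factorization $n-1=rs$ into coprime positive integers, $M$ is birational to $M(S',(r,0,-s))$ for some Fourier--Mukai partner $S'$ of $S$. If $r,s\geq3$, then $M$ has a symplectic birational involution.
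\item Let $\rho(S)=2$. For almost all $n$, every fine moduli space on $S$ of dimension $2n$ has a symplectic birational involution.
\item Let $\Pic(S)=\Z H$ and $H^2=2d$, with $d$ odd and squarefree. For almost all $n$, the Hilbert scheme $S^{[n]}$ has a symplectic birational involution.
\end{enumerate}
All these involutions act as reflections on $H^2$, and non-trivially on the discriminant group.
\end{theorem}

Thus a very general K3 surface of degree $6$ has no non-trivial automorphism, while almost all its Hilbert schemes have a symplectic birational involution.

The basic example of such an involution is Markman's duality $\mathcal F\mapsto\mathcal F^\vee$ on $M(S,(r,0,-s))$, recalled in \S\ref{markman}. In \cite[Question 5.2]{DMP} it is asked whether a Hilbert scheme of Picard rank $2$ with a symplectic birational involution is always birational to such a moduli space. The answer is no, and it is governed by a Pell equation.

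\begin{theorem}\label{ThmC}
Let $\Pic(S)=\Z H$ with $H^2=2d$, and assume that $S^{[n]}$ has a symplectic birational involution $g$. Then $d(n-1)$ is not a square. Let $(x,y)$ be the least positive solution of
\[x^2-d(n-1)y^2=1.\]
\begin{enumerate}
\item $S^{[n]}$ is birational to $M(S',(r,0,-s))$, for some K3 surface $S'$ and coprime $r,s\geq3$, if and only if $y$ is even. In that case $r$ and $s$ are the two numbers $\gcd(\frac{x\pm1}2,n-1)$, and $g$ is Markman's duality.
\item One can take $S'=S$ if and only if, in addition, $x\equiv\pm1\pmod{2d}$.
\item For every $d$, there are infinitely many $n$ for which $g$ exists and $y$ is odd. For $d=1$ these $n$ have lower density at least $4/(7\pi^2)$, and those for which $g$ exists and $y$ is even have lower density at least $1/2$.
\end{enumerate}
\end{theorem}

Besides \cite{DMP}, the closest earlier work is that of Beri and Cattaneo \cite{BC22}, who compute $\Bir(S^{[n]})$ in terms of Pell equations when $\rho(S)=1$. Proposition \ref{pell} below is a reformulation of the symplectic part of their result. Anti-symplectic involutions are studied in \cite{FMP,BeMa}, and manifolds of Kummer type in \cite{DMMN}. Our geometric input is due to Markman and to Bayer and Macr\`i. We combine it with classical arithmetic: strong approximation and spinor norms, as developed by Eichler and Kneser, and genus theory.

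The results fall short of a classification of all manifolds with symplectic birational self-maps of finite order. We do not treat maps of higher order or involutions acting trivially on $A_X$. For $\rho(X)\leq3$ we only treat the moduli spaces named above, and we do not know the density in Theorem \ref{ThmB}(3) for the remaining degrees.

\subsection{Preliminaries}\label{prelim}

Throughout, $X$ is a projective HK manifold of K3$^{[n]}$-type, $n\geq2$, and we put
\[m\coloneqq n-1.\]
The lattice $H^2(X,\Z)$ is the orthogonal complement of a primitive vector $v$ of square $2m$ in the Mukai lattice $\ML\simeq U^{\oplus4}\oplus E_8(-1)^{\oplus2}$. The Hodge structure extends to $\ML$ with $v$ of type $(1,1)$. Its algebraic part $N$ has signature $(2,\rho(X)-1)$, and $\NS(X)=N\cap v^\perp$.

Two such manifolds are birational if and only if their Mukai lattices are related by a Hodge isometry matching the Mukai vectors up to sign \cite[\S9]{Mar11}. For the moduli space $M(S,v)$ of sheaves that are stable for a generic polarization, one has $\ML=\widetilde H(S,\Z)$ and $N=U\oplus\NS(S)$ \cite{Yos01}. If $w\in N$ is primitive and isotropic, then $\ML$ is Hodge isometric to the Mukai lattice of a twisted K3 surface in such a way that $w$ becomes $(0,0,-1)$, see \cite[Thm.\ 2.3, \S4.3.1]{DMP}. The rank of $v$ is then $(v,w)$. Hence condition (1) of Theorem \ref{ThmA} is equivalent to
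\begin{equation}\label{star}
\text{there is } w\in N \text{, not necessarily primitive, with } w^2=0 \text{ and } (v,w)=2.\tag{$*$}
\end{equation}

The group $\MonH(X)$ consists of the orientation preserving Hodge isometries of $H^2(X,\Z)$ that act on $A_X\simeq\Z/2m\Z$ as $\pm1$. These extend to $\ML$, with $v\mapsto\pm v$. The group $\Bir(X)$ acts faithfully on $H^2(X,\Z)$, and its image is the stabilizer of the movable cone $\Mov(X)$ in $\MonH(X)$. The closure of $\Mov(X)$ in the open positive cone is a fundamental domain for a reflection subgroup $\WE\subset\MonH(X)$. For all this see \cite[\S6, \S9]{Mar11}.

Call $a\in N$ \textsl{divisorial} if
\[a^2=-2,\ (a,v)=0\qquad\text{or}\qquad a^2=0,\ (a,v)\in\{1,2\}.\]
The hyperplanes $a^\perp\subset\NS(X)_\R$, for $a$ divisorial, are permuted by $\MonH(X)$. They cut the positive cone into chambers, one of which is the interior of $\Mov(X)$ (\cite[Thm.\ 9.17]{Mar11}, \cite[Thm.\ 12.3]{BM14}).

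\textbf{Notation:} The Mukai pairing is $((r,c,s),(r',c',s'))=cc'-rs'-r's$. For a lattice $L$ we write $L_p=L\otimes\Z_p$. It is \textsl{hyperbolic} if it has signature $(1,k)$ with $k\geq1$, and \textsl{$2$-elementary} if $2L^\vee\subset L$. We will often use that an even lattice $U\oplus K$, over $\Z$ or $\Z_p$, is spanned by isotropic vectors, namely by $(0,0,1)$ and the vectors $(1,c,c^2/2)$ with $c\in K$.

\section{Cohomological action of symplectic involutions}

The aim of this section is to translate the existence of an involution into a representation problem for the lattice $\NS(X)$.

Let $L\subset N$ be a primitive hyperbolic $2$-elementary sublattice containing $v$. The map $\iota_L$, equal to $-1$ on $L$ and to $1$ on $L^\perp$, is an integral Hodge isometry of $\ML$. On $H^2(X,\Z)$ its anti-invariant lattice is negative definite, and it acts as $-1$ on $A_X$. So it defines an element of $\MonH(X)$ which fixes the symplectic form. Conversely, every symplectic birational involution acting non-trivially on $A_X$ acts as $\iota_L$ for such a lattice $L$ \cite[Lem.\ 2.2, Lem.\ 2.4, Rmk.\ 2.5]{DMP}. The following criterion is a standard consequence of the Torelli theorem.

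\begin{lemma}\label{criterion}
Some $\WE$-conjugate of $\iota_L$ is induced by a birational involution of $X$ if and only if $L$ contains no divisorial class.
\end{lemma}

\begin{proof}
If $a\in L$ is divisorial, then $\iota_L$ exchanges the two sides of $a^\perp$, so it preserves no chamber. Suppose that $L$ contains no divisorial class. The fixed space $L^\perp\cap N_\R$ meets the positive cone and is contained in no wall, since $L$ is primitive. Choose a positive class in it which lies on no wall. After conjugating by $\WE$, this class lies in the interior of $\Mov(X)$. Then $\iota_L$ preserves $\Mov(X)$, so it comes from $\Bir(X)$.
\end{proof}

When $L$ has rank $2$, the criterion becomes a congruence.

\begin{definition}
A \textsl{reflection class} of \textsl{type} $x\in\Z/m\Z$ is a class $e\in\NS(X)$ with
\[e^2=-2m,\qquad e\equiv xv\pmod{mN}.\]
\end{definition}

\begin{lemma}\label{reflection}
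Let $e$ be a reflection class of type $x$. Then $x^2\equiv1\pmod m$. Some $\WE$-conjugate of the reflection $R_e$ is induced by a birational involution if and only if $x\not\equiv\pm1\pmod m$. Such an involution is symplectic and acts non-trivially on $A_X$.

Conversely, if a symplectic birational involution acts on $H^2(X,\Z)$ as a reflection, then it acts as $R_e$ for a reflection class $e$.
\end{lemma}

\begin{proof}
Lift $x$ to $\Z$ and write $e=xv+mt$. From $(e,v)=0$ we get $(t,v)=-2x$, and then $e^2=-2m$ gives $x^2-1=mt^2/2$. In particular $x$ is a unit modulo $m$. A prime dividing $e$ would divide $m$, hence $v$, so $e$ is primitive.

Let $L$ be the saturation of $\langle v,e\rangle$. The involution
\[z\longmapsto z-\frac{(z,v)v-(z,e)e}{m}\]
is $-1$ on $L$ and $1$ on $L^\perp$. It preserves $\ML$, because $e\equiv xv$ and $x^2\equiv1$ modulo $m$. So $L$ is $2$-elementary, and $\iota_L$ restricts to $R_e$ on $H^2(X,\Z)$.

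The isotropic vectors $a\in L_\Q$ with $(a,v)=2$ are $(v\pm e)/m$, and those with $(a,v)=1$ are their halves. Thus $L$ contains an isotropic divisorial class if and only if $x\equiv\pm1$. It contains a $(-2)$-class orthogonal to $v$ only if $m=1$, in which case $x\equiv1$ anyway. Now apply Lemma \ref{criterion}.

For the converse, \cite[Prop.\ 4.1, Cor.\ 4.2]{DMP} show that the involution acts as $R_e$, where $e\in\NS(X)$ satisfies $e^2=-2m$ and $(e,v^\perp)\subset m\Z$. As $\ML$ is unimodular, the last condition means that $e\in\Z v+m\ML$.
\end{proof}

The next lemma is the key to lattices $L$ of higher rank. With one exception, they satisfy \eqref{star} at every prime.

\begin{lemma}\label{local}
Let $L$ be an even hyperbolic $2$-elementary lattice and let $v\in L$ be primitive. Then one of the following holds.
\begin{enumerate}
\item For every prime $p$ there is an isotropic $w_p\in L_p$ with $(v,w_p)=2$.
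\item $L\simeq\langle2\rangle\oplus\langle-2\rangle^{\oplus k}$ and all coordinates of $v$ are odd.
\end{enumerate}
\end{lemma}

\begin{proof}
First, $L$ is isotropic. In rank $2$ its determinant is $-1$ or $-4$, since $L$ is even. In rank at least $3$ it is isotropic over $\R$, and over $\Q_p$ for odd $p$ because $L_p$ is unimodular. It is also isotropic over $\Q_2$. This follows from the product formula in rank $3$, from the fact that the determinant $-2^j$ is not a square in $\Q_2$ in rank $4$, and it always holds in rank at least $5$. By Hasse--Minkowski there is a primitive isotropic $f\in L$.

If $p$ is odd, then $L_p$ has $U$ as a summand, so it is spanned by isotropic vectors. One of them pairs with $v$ to a unit, and we rescale it to obtain $w_p$.

Assume that (1) fails. Then it fails at $p=2$, so
\begin{equation}\label{four}
(v,w)\in4\Z_2\quad\text{for every isotropic }w\in L_2.
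\end{equation}
Write $q(z)=z^2/2$. Since $v$ and $f$ are primitive, there is $z\in L_2^\vee$ such that $(v,z)$ and $(f,z)$ are both units. Put $u=2z\in L_2$. If $q(u)$ were even, then
\[u-\frac{q(u)}{(f,u)}f\]
would be an isotropic vector of $L_2$. Its pairing with $v$ would be $2$ modulo $4$, because $(v,f)\in4\Z_2$. This contradicts \eqref{four}, so $q(u)$ is odd.

Suppose that $(c,c')$ is odd for some $c,c'\in L_2$. As $(u,L_2)\subset2\Z_2$, we may replace $c$ by $c+u$ if necessary and assume that $q(c)$ is even. By Hensel's lemma $\langle c,c'\rangle\simeq U\otimes\Z_2$. Then $L_2$ is spanned by isotropic vectors, and \eqref{four} contradicts $(v,u)\notin4\Z_2$.

Hence $L=L_0(2)$ for an integral lattice $L_0$. It is unimodular because $L$ is $2$-elementary, and odd because $q(u)$ is odd. Being indefinite, it is diagonal. So $L$ has an orthogonal basis $e_0,\dots,e_k$ with squares $2,-2,\dots,-2$. Applying \eqref{four} to $e_0+e_i$ shows that all coordinates of $v$ have the same parity. They are odd since $v$ is primitive.
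\end{proof}

\subsection{Markman's duality}\label{markman}

Let $S'$ be a K3 surface of Picard rank $1$ and let $s>r\geq3$ be coprime. Markman showed that $\mathcal F\mapsto\mathcal F^\vee$ is a birational involution of $M(S',(r,0,-s))$, acting as the reflection in $(r,0,s)$ \cite[Prop.\ 11.1]{Mar13}. In any Picard rank, these moduli spaces are recognized as follows.

\begin{lemma}\label{recognize}
Let $m=rs$ with $r,s>0$ coprime. Then $X$ is birational to $M(S',(r,0,-s))$ for some K3 surface $S'$ if and only if there is $e\in\NS(X)$ with
\begin{equation}\label{omega}
e^2=-2m,\qquad a\coloneqq\frac{v+e}{2r}\in N,\qquad b\coloneqq\frac{v-e}{2s}\in N.
\end{equation}
The surfaces $S'$ which occur are those with $H^2(S',\Z)$ Hodge isometric to $\langle a,b\rangle^\perp\subset\ML$ for such an $e$. Moreover,
\begin{equation}\label{mod2m}
e\equiv xv\pmod{2mN},\qquad\text{where }x\equiv-1\ (\mathrm{mod}\ 2r),\quad x\equiv1\ (\mathrm{mod}\ 2s).
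\end{equation}
In particular $e$ is a reflection class, and its type differs from $\pm1$ if and only if $r,s\geq3$.
\end{lemma}

\begin{proof}
On $M(S',(r,0,-s))$ take $e=(r,0,s)$. Conversely, \eqref{omega} gives $a^2=b^2=0$, $(a,b)=1$ and $v=ra+sb$. So $\langle a,b\rangle^\perp$ is a K3 lattice with a positive algebraic class. By the surjectivity of the period map it is $H^2(S',\Z)$ for a projective K3 surface $S'$. Sending $a$ to $(1,0,0)$ and $b$ to $(0,0,-1)$ gives a Hodge isometry $\ML\simeq\widetilde H(S',\Z)$ which takes $v$ to $(r,0,-s)$.

The two congruences on $x$ are compatible since $\gcd(2r,2s)=2$, and \eqref{mod2m} follows from $e-xv=r(1-x)a-s(1+x)b$.
\end{proof}

Replacing $e$ by $-e$ exchanges $r$ and $s$, so their order plays no role.

\section{Hilbert schemes of Picard rank 2}

In this section $\Pic(S)=\Z H$ with $H^2=2d$, and $X=S^{[n]}$. We prove Theorem \ref{ThmB}(3) and Theorem \ref{ThmC}. We have $v=(1,0,-m)$ and $\NS(X)=\Z\delta\oplus\Z H$, where $\delta=(1,0,m)\equiv v\pmod{2mN}$. The reflection classes are therefore
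\begin{equation}\label{pellclass}
e=x\delta+myH,\qquad x^2-mdy^2=1,
\end{equation}
and the type of this class is $x$.

\begin{proposition}[cf.\ {\cite[Thm.\ 1.1]{BC22}}]\label{pell}
The Hilbert scheme $X$ has a symplectic birational involution if and only if $md$ is not a square and the least positive solution $(x,y)$ of \eqref{pellclass} satisfies $x\not\equiv\pm1\pmod m$. The involution is then unique.
\end{proposition}

\begin{proof}
Since $\rho(X)=2$, a symplectic involution acts as a reflection \cite[Rmk.\ 3.1]{DMP}. If $md$ is a square, the only reflection classes are $\pm\delta$, of type $\pm1$. Otherwise the solutions of \eqref{pellclass} are $\pm(x_k,y_k)$, where
\[x_k+y_k\sqrt{md}=(x+y\sqrt{md})^k,\qquad k\in\Z.\]
We have $x_k\equiv x^{|k|}$ and $x^2\equiv1$ modulo $mdy^2$. Hence
\begin{equation}\label{powers}
x_k\equiv1\pmod{mdy^2}\ \text{ for even }k,\qquad x_k\equiv x\pmod{mdy^2}\ \text{ for odd }k.
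\end{equation}
The criterion now follows from Lemma \ref{reflection}. The involution exchanges the two boundary rays of $\Mov(X)$. One of them is spanned by $H$, which has positive square, so at most one isometry of $\NS(X)$ does this.
\end{proof}

We will use Landau's estimate in the following form (see \cite[\S2]{Ser76}). If $c\in\Z$ is not a square, then almost all positive integers are divisible to an odd power by some prime $p\nmid2c$ with $\left(\frac cp\right)=-1$.

\begin{proof}[Proof of Theorem \ref{ThmB}(3)]
There are $O(\sqrt B)$ integers $m\leq B$ with $md$ a square, and we discard them. Suppose that $X$ has no symplectic birational involution. By Proposition \ref{pell}, $m\mid x-\eta$ for some $\eta\in\{\pm1\}$. Write $x+\eta=au^2$ with $a$ squarefree and $u>0$.

An odd prime $\ell\mid a$ does not divide $x-\eta$, so it does not divide $m$. It divides $(x+\eta)(x-\eta)=mdy^2$ to an odd power, hence $\ell\mid d$. Thus $a\mid2d$, and $c\coloneqq2\eta a$ belongs to a finite set depending only on $d$. From $au^2\equiv2\eta\pmod m$ we get
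\[c\equiv(au)^2\pmod m.\]
If $c$ is not a square in $\Z$, Landau's estimate shows that this happens for only $O(B/\sqrt{\log B})$ integers $m\leq B$.

If $c$ is a square, then $\eta=1$ and $a=2$. So $x=2u^2-1$ with $1<u<x$, and $mdy^2=4u^2(u^2-1)$. The rational number $t=y/2u$ satisfies $u^2-mdt^2=1$. Moreover $2dt^2=(x-1)/m$ is an integer. Since $2d$ is squarefree, $t$ is an integer. This contradicts the minimality of $(x,y)$.
\end{proof}

\begin{remark}
For $d=1$ the bound on the number of exceptions is sharp. If $u^2-mt^2=-1$ is solvable, its least solution gives $x=2mt^2-1\equiv-1\pmod m$. By \cite{FK10}, this happens for $\gg B/\sqrt{\log B}$ integers $m\leq B$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ThmC}]
By Proposition \ref{pell}, $md$ is not a square and $x\not\equiv\pm1\pmod m$.

\textbf{Step 1:} Proof of (1).

Suppose that $e$ satisfies \eqref{omega} with $r,s\geq3$. Then $e=\pm(x_k\delta+my_kH)$, and $k$ is odd by \eqref{powers}. The middle component of \eqref{mod2m} shows that $y_k$ is even. The recurrence $y_{k+2}=2xy_{k+1}-y_k$ gives $y\equiv y_k\pmod2$, so $y$ is even. Now \eqref{powers} yields
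\begin{equation}\label{xk}
x_k\equiv x\pmod{4md}.
\end{equation}
Together with the first component of \eqref{mod2m}, this shows that $r$ and $s$ are the numbers $\gcd(\frac{x\pm1}2,m)$.

Conversely, let $y$ be even and put $x_\pm=(x\pm1)/2$. These integers are coprime and their product is $md(y/2)^2$. So $r=\gcd(x_+,m)$ and $s=\gcd(x_-,m)$ are coprime with $rs=m$. For $e=x\delta+myH$ we have
\[\frac{v+e}2=\Bigl(x_+,\frac{my}2H,mx_-\Bigr),\qquad\frac{v-e}2=-\Bigl(x_-,\frac{my}2H,mx_+\Bigr).\]
These vectors are divisible by $r$ and $s$ respectively, so \eqref{omega} holds. As $x\not\equiv\pm1\pmod m$, we have $r,s\geq3$. Thus $X$ is birational to one of Markman's moduli spaces. By the uniqueness in Proposition \ref{pell}, $g$ is the duality.

\textbf{Step 2:} Proof of (2).

Let $S'$ be the surface attached to $e=\pm(x_k\delta+my_kH)$ as in Step 1. The class $H'=x_kH+dy_k\delta$ is orthogonal to $v$ and $e$ and has square $2d$. Comparing determinants in $N=\langle a,b\rangle\oplus\NS(S')$, we see that $H'$ generates $\NS(S')$. Since $y_k$ is even, $H'/2d\equiv x_kH/2d\pmod N$.

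Let $T=N^\perp$, and choose $\tau\in T^\vee$ with $H/2d+\tau\in\ML$. The class of $\tau$ generates $T^\vee/T\simeq\Z/2d\Z$, and
\[H^2(S,\Z)=(\Z H\oplus T)+\Z\Bigl(\frac H{2d}+\tau\Bigr),\qquad H^2(S',\Z)=(\Z H'\oplus T)+\Z\Bigl(\frac{H'}{2d}+x_k\tau\Bigr).\]
The only Hodge isometries of $T$ are $\pm1$, because its rank is odd \cite[\S3.3]{Huy16}. So these two lattices are Hodge isometric if and only if $x_k\equiv\pm1\pmod{2d}$. We conclude by \eqref{xk} and the Torelli theorem.

\textbf{Step 3:} Proof of (3).

For $k\geq2$ take $m=k(kd+2)$. Then $(x,y)=(kd+1,1)$ and $1<x<m-1$. So $g$ exists and $y$ is odd.

Now let $d=1$. By Theorem \ref{ThmB}(3), $g$ exists for almost all $m$, so only the parity of $y$ matters. If $m\equiv1,2\pmod4$, reducing the Pell equation modulo $4$ shows that $y$ is even. This gives the bound $1/2$.

Let $m\equiv3\pmod4$ be squarefree and suppose that $y$ is even. Then $x_+=ru^2$ and $x_-=st^2$, with
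\[ru^2-st^2=1,\qquad rs=m.\]
The minimality of $x$ gives $r\neq1$. Reduction modulo $4$ excludes $(r,s)\equiv(3,1)$, so $r\equiv-s\equiv1\pmod4$. Hence $-m=r\cdot(-s)$ is a product of two non-trivial fundamental discriminants, each of which is a square modulo every prime dividing the other. By the theorem of R\'edei and Reichardt \cite{RR34}, the class group of $\Q(\sqrt{-m})$ then has positive $4$-rank. Writing $r_4(m)$ for this $4$-rank, we have shown that $y$ is odd whenever $r_4(m)=0$.

Fouvry and Kl\"uners \cite{FK07} proved that the mean of $2^{jr_4(m)}$ over the squarefree integers $m\equiv3\pmod4$ is the number of subspaces of $\mathbb F_2^j$. For $j=1,2,3$ these numbers are $2,5,16$. The polynomial
\[P(t)=(t-2)(t-4)(8-t)/21\]
equals $1$ at $t=1$ and is at most $0$ at all other powers of $2$. The mean of $P(2^{r_4(m)})$ is $(-16+70-112+64)/21=2/7$. So $r_4(m)=0$ for a proportion at least $2/7$ of these $m$, which themselves have density $2/\pi^2$.
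\end{proof}

\section{Involutions for higher Picard ranks}

In this section we prove Theorem \ref{ThmA} and the rest of Theorem \ref{ThmB}. The idea is that $e$ and $-e$ have opposite types, and that in higher rank this sign can be chosen independently at each prime dividing $m$.

\subsection{Reminders on quadratic forms}

\begin{theorem}[{\cite[Ch.\ 9, Thm.\ 1.5]{Cas78}}]\label{approx}
Let $\Gamma$ be a non-degenerate indefinite lattice of rank at least $4$ and let $c\neq0$ be an integer. Suppose that for every prime $p$ we are given $e_p\in\Gamma_p$ with $e_p^2=c$. Then there is $e\in\Gamma$ with $e^2=c$ which is as close as we like to $e_p$ for any prescribed finite set of primes $p$.
\end{theorem}

In rank $3$ there is an obstruction, expressed by the spinor norm $\theta$ (see \cite{CTX09} for a modern account). Let $V$ be a non-degenerate indefinite ternary quadratic space over $\Q$, let $V_p=V\otimes\Q_p$, and let $\Gamma\subset V$ be a lattice. We need three facts.
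\begin{enumerate}
\item[(a)] The map $\theta\colon\SO(V)\to\Q^*/\Q^{*2}$ is surjective \cite[101:8]{OM}.
\item[(b)] Let $\Sigma$ be a finite set of primes. Elements of $\SO(V_p)$ with trivial spinor norm, given for $p\in\Sigma$, can be approximated simultaneously by an element of $\SO(V)$ that preserves $\Gamma_p$ for all $p\notin\Sigma$ \cite[104:4]{OM}.
\item[(c)] If $W_p$ is a binary space of determinant $-\Delta$, then $\theta(\SO(W_p))$ consists of the classes $c$ with Hilbert symbol $(c,\Delta)_p=1$. Indeed, $W_p$ is a multiple of the norm form $t_1^2-\Delta t_2^2$, and every rotation is a product of two reflections.
\end{enumerate}

\subsection{Picard rank at least 4}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Suppose that $X$ has an involution as in the statement, acting as $\iota_L$. We apply Lemma \ref{local} to $L$. Its second alternative is condition (2). In the first alternative, $e_p=v-mw_p$ lies in $\NS(X)_p$ and has square $-2m$. Theorem \ref{approx} gives $e\in\NS(X)$ with $e^2=-2m$ and $e\equiv v\pmod{mN}$. Then $w=(v-e)/m$ satisfies \eqref{star}, so (1) holds.

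Conversely, assume (1), and let $w$ be as in \eqref{star}. Write $m=rs$ with $r,s\geq3$ coprime. Put $e_p=-(v-mw)$ for $p\mid r$ and $e_p=v-mw$ for all other $p$. Theorem \ref{approx} gives a reflection class whose type $x$ satisfies $x\equiv-1\pmod r$ and $x\equiv1\pmod s$. Thus $x\not\equiv\pm1\pmod m$, and Lemma \ref{reflection} provides the involution.

Finally assume (2), and let $L$ be the given sublattice. It is hyperbolic and $2$-elementary. Since the coordinates of $v$ are odd, every $a\in L$ satisfies $(a,v)\equiv a^2\pmod4$. So $L$ contains no divisorial class, and Lemma \ref{criterion} applies.
\end{proof}

Now let $X$ be a fine moduli space on a K3 surface $S$, and let $m=rs$ with $r,s$ coprime. Denote by $\Omega_p(r,s)$ the set of $e\in\NS(X)_p$ that satisfy \eqref{omega} with $N_p$ in place of $N$. It is open in the quadric $e^2=-2m$. For $p\nmid2m$ it is the set of all points of this quadric in $\NS(X)_p$.

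\begin{lemma}\label{nonempty}
The set $\Omega_p(r,s)$ is non-empty for every prime $p$.
\end{lemma}

\begin{proof}
The lattice $N=U\oplus\NS(S)$ is spanned by isotropic vectors, and $(v,N)=\Z$. So there is an isotropic $w\in N_p$ with $(v,w)=1$. The class $e=v-2mw$ is orthogonal to $v$ and has square $-2m$. We have $(v+e)/2=v-mw$ and $(v-e)/2=mw$. Thus $e\in\Omega_p(r,s)$ if $p\nmid r$, and $-e\in\Omega_p(r,s)$ if $p\nmid s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}(1)]
Here $\NS(X)$ has rank $\rho(S)+1\geq4$. By Lemma \ref{nonempty} and Theorem \ref{approx}, there is $e\in\NS(X)$ lying in every $\Omega_p(r,s)$. Lemma \ref{recognize} gives the surface $S'$. It is a Fourier--Mukai partner of $S$, since the two Mukai lattices are Hodge isometric. For $r,s\geq3$ the involution comes from Lemma \ref{reflection}.
\end{proof}

\subsection{Picard rank 3}

Let $X$ be a fine moduli space on a K3 surface $S$ with $\rho(S)=2$, and put $\Delta=-\det\NS(S)>0$.

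\begin{proposition}\label{ternary}
Let $m=rs$ with $r,s$ coprime. If $\Delta$ is a square, then \eqref{omega} has a solution. Otherwise, suppose that a prime $\ell\nmid2\Delta$ with $\left(\frac\Delta\ell\right)=-1$ divides $m$ to an odd power. Let $(r',s')$ be obtained from $(r,s)$ by moving the $\ell$-part of $m$ to the other factor. Then \eqref{omega} has a solution for $(r,s)$ or for $(r',s')$.
\end{proposition}

\begin{proof}
Let $V=\NS(X)_\Q$. By Lemma \ref{nonempty} and Hasse--Minkowski there is $e_0\in V$ with $e_0^2=-2m$. The vectors $v$ and $e_0$ span a hyperbolic plane over $\Q$. By Witt cancellation, $W=e_0^\perp\subset V$ is isometric to $\NS(S)_\Q$.

We have $e_0\in\Omega_p(r,s)$ for all but finitely many $p$. By Witt's theorem we can choose $g_p\in\SO(V_p)$, equal to $1$ for all but finitely many $p$, such that $g_pe_0\in\Omega_p(r,s)$. Set
\[\varepsilon=\prod_p(\theta(g_p),\Delta)_p.\]

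Assume first that $\varepsilon=1$, as is the case if $\Delta$ is a square. By \cite[Ch.\ III, Thm.\ 4]{Ser73} there is $c\in\Q^*$ with $(c,\Delta)_p=(\theta(g_p),\Delta)_p$ for all $p$. By (a) there is $\gamma\in\SO(V)$ with $\theta(\gamma)=c$. By (c) there are $h_p\in\SO(W_p)$, extended to $V_p$ by fixing $e_0$, such that $g_ph_p\gamma^{-1}$ has trivial spinor norm. This element sends $e_1=\gamma e_0$ into $\Omega_p(r,s)$. Let $\Sigma$ consist of the primes $p$ with $p\mid2m$ or $e_1\notin\NS(X)_p$. Applying (b) to the elements $g_ph_p\gamma^{-1}$, $p\in\Sigma$, we obtain $\gamma'\in\SO(V)$ with $\gamma'e_1\in\Omega_p(r,s)$ for all $p$. This solves \eqref{omega}.

Assume now that $\varepsilon=-1$. We have $\Omega_p(r',s')=\Omega_p(r,s)$ for $p\neq\ell$, and $\Omega_\ell(r',s')=-\Omega_\ell(r,s)$. Since $\ell\nmid2\Delta$, there is $t\in W_\ell$ whose square is a unit. Replacing $g_\ell$ by $g_\ell R_{e_0}R_t$ gives a valid choice for $(r',s')$. It multiplies $\varepsilon$ by $(-2mt^2,\Delta)_\ell=-1$. So the first case applies to $(r',s')$.
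\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}(2)]
Only $O(B\log\log B/\log B)$ integers $m\leq B$ have fewer than three distinct odd prime factors. If $\Delta$ is not a square, then by Landau's estimate almost all $m$ also have a prime factor $\ell$ as in Proposition \ref{ternary}. For $m$ outside these exceptions, choose two odd prime factors, different from $\ell$ when $\Delta$ is not a square. Take a coprime factorization $m=rs$ in which one of them divides $r$ and the other divides $s$. Then $r,s\geq3$, and likewise $r',s'\geq3$. We conclude by Proposition \ref{ternary} and Lemmas \ref{recognize} and \ref{reflection}.
\end{proof}

\section{Some examples}

\subsection{An involution without reflections}\label{exchar}

Embed $L=\langle2\rangle\oplus\langle-2\rangle^{\oplus3}$ primitively in $U\oplus E_8(-1)\subset\ML$. Choose a primitive vector $h$ of square $4$ in another copy of $U$, and let $v=(7,3,3,1)\in L$, so that $m=30$. By the surjectivity of the period map, there is a projective HK manifold $X$ of K3$^{[31]}$-type with $N=L\oplus\Z h$. It has Picard rank $4$ and satisfies Theorem \ref{ThmA}(2), so it has a symplectic birational involution acting non-trivially on $A_X$.

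Every $a\in N_2$ satisfies $(a,v)\equiv a^2\pmod4$, so \eqref{star} fails already over $\Z_2$. If a symplectic involution of $X$ acted as a reflection, Lemma \ref{local} would therefore make $m$ a difference of two odd squares. This is impossible since $8\nmid30$.

\subsection{Hilbert schemes}

Let $\Pic(S)=\Z H$ with $H^2=2d$, and let $m=k(kd+2)$ with $k\geq2$, as in the proof of Theorem \ref{ThmC}(3). Consider the isometry $\varphi=R_{(1,0,1)}\circ\exp(-kH)$ of $\widetilde H(S,\Z)$. For $e=(kd+1)\delta+mH$, the class $v+e$ is a multiple of $(1,kH,k^2d)$, and
\[\varphi(v)=(2k,-kH,-1),\qquad\varphi(1,kH,k^2d)=(0,0,-1).\]
Hence $S^{[n]}$ is birational to $M(S,(2k,-kH,-1))$, and its involution corresponds to the reflection in the vertical wall of \cite[Thm.\ 1.3]{DMP}. For instance, take $d=2$ and $k=3$. The Hilbert scheme $S^{[25]}$ of a very general quartic has a symplectic birational involution. It is not birational to $M(S',(3,0,-8))$ for any K3 surface $S'$.

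The congruence in Theorem \ref{ThmC}(2) can fail too. For $d=6$ and $n=16$, the least solution is $(x,y)=(19,2)$. So $S^{[16]}$ is birational to $M(S',(3,0,-5))$ for the non-trivial Fourier--Mukai partner $S'$ of $S$, but not to $M(S,(3,0,-5))$.

The proof of Theorem \ref{ThmB}(3) uses that $2d$ is squarefree only in its last step. Without this hypothesis, $x+y\sqrt{md}$ can be the square of a unit of norm $1$ in a larger order. This leaves the following open.

\begin{question}
Let $S$ be a K3 surface of Picard rank $1$ and arbitrary degree. Does the set of $n$ for which $S^{[n]}$ has a symplectic birational involution have a natural density, and is it always positive?
\end{question}

\end{document}
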